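\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Exact constants for Lipschitz embeddings into $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\lambda\ge1$ we characterize, by inequalities between distances, the separable metric spaces that embed into $c_0$ with distortion at most $\lambda$. This answers a question of Baudier and Deville and includes the isometric case. For length spaces we prove that the sufficient condition of Kalton and Lancien is necessary, and that the best constant is attained whenever it exceeds $1$; in general both statements fail. The universal constant $2$ is lowered to $1+\rho_X(1)$ for separable subsets of a Banach space with modulus of smoothness $\rho_X$, and to $\sqrt2$ for separable CAT(0) spaces. The best constant for $L_p[0,1]$ is shown to be $\max(2^{1/p},2^{1-1/p})$, which settles a question of Kalton and Lancien in the negative. The positive cone $c_0^+$ is treated as well.
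\end{abstract}

\maketitle

\section{Introduction}

The metric geometry of subsets of $c_0$ goes back to Aharoni \cite{Ah}. Call a map $f$ on a metric space $(M,d)$ a $\lambda$-embedding if
$$d(x,y)\le\|f(x)-f(y)\|\le\lambda d(x,y)\qquad x,y\in M.$$
Aharoni constructed a $\lambda$-embedding into $c_0$ for every separable $M$ and every $\lambda>6$, and showed that $\ell_1$ has none with $\lambda<2$. His constant was reduced to $3+\epsilon$ by Assouad \cite{As} and to $3$ by Pelant \cite{Pe}. These three constructions take values in the positive cone $c_0^+$, where $3$ is optimal. Kalton and Lancien \cite{KL} then reached the optimal constant $2$ for $c_0$ itself. Their main theorem states that, for $\lambda>1$, a covering property $\Pi(\lambda)$ is sufficient for a separable space to $\lambda$-embed into $c_0$, and every metric space has $\Pi(2)$. Conversely, a $\lambda$-embedding gives $\Pi(\mu)$ for all $\mu>\lambda$.

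Baudier and Deville \cite{BD} replaced $\Pi(\lambda)$ by a weaker property $\pi(\lambda)$. It characterizes the existence of a $\lambda$-embedding each of whose coordinates has Lipschitz constant strictly less than $\lambda$. They left open the problem of finding an internal characterization of the spaces that $\lambda$-embed into $c_0$, and also whether $\pi(\lambda)$ implies $\Pi(\lambda)$. Neither property covers isometric embeddings.

Our main result, Theorem \ref{main}, solves the first problem for the whole range $\lambda\ge1$. A separable space $\lambda$-embeds into $c_0$ if and only if, for any two points $a,b$ and any $\epsilon>0$, the pairs $(x,y)$ with
$$d(x,y)\ge\lambda\big(d(x,a)+d(y,b)+\epsilon\big)$$
split into finitely many sets on each of which the cyclic inequalities
$$\sum_{i=1}^n d(x_i,y_i)\le\lambda\sum_{i=1}^n d(x_{i+1},y_i)\qquad (x_{n+1}=x_1)$$
hold. For every $1<\lambda<2$ this applies to spaces that fail both $\Pi(\lambda)$ and $\pi(\lambda)$, and no bound can be put on the length of the cycles. We also show that $\pi(\lambda)$ does not imply $\Pi(\lambda)$. For length spaces, and so for Banach spaces, these distinctions disappear when $\lambda>1$: property $\Pi(\lambda)$ is then necessary, and a best constant greater than $1$ is always attained.

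The criterion also improves the constant $2$. Every separable subset of a Banach space $X$ embeds into $c_0$ with constant $1+\rho_X(1)$, where $\rho_X$ is the modulus of smoothness. For $X=\ell_\infty$ this is the $2$-embedding theorem of \cite{KL}, and the constant is less than $2$ whenever $X$ is uniformly non-square. It is exact for all the Bochner spaces $L_p([0,1];Z)$. In particular the best constant for $L_p[0,1]$ is $\max(2^{1/p},2^{1-1/p})$, to be compared with the value $2^{1/p}$ found in \cite{KL} for $\ell_p$. This yields a negative answer to a question on weakly null sequences raised in \cite{KL}. Separable CAT(0) spaces embed with constant $\sqrt2$.

For $c_0^+$ we obtain an exact criterion when $\lambda>2$ or the space is bounded; the remaining case is not treated. Pelant's constant $3$ becomes $1+\rho_X(2)$, and this too is exact for Bochner spaces. The last section shows that separable $\R$-trees and locally finite hyperbolic graphs are isometric to subsets of $c_0$.

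\section{A criterion for Lipschitz embeddings into $c_0$}

Metric spaces are non-empty and Banach spaces are real. The closed ball with center $a$ and radius $r>0$ is written $B(a,r)$.

It costs nothing to work with an arbitrary lower bound in place of $d/\lambda$. So let $\sigma:M\times M\to[0,\infty)$ be any function. A set $E\subset M\times M$ will be called \emph{$\sigma$-monotone} if
\begin{equation}\label{cyc}
\sum_{i=1}^n\sigma(x_i,y_i)\le\sum_{i=1}^n d(x_{i+1},y_i)
\end{equation}
whenever $n\ge1$ and $(x_1,y_1),\dots,(x_n,y_n)\in E$, with $x_{n+1}=x_1$. When $\sigma=d/\lambda$ we say \emph{$\lambda$-monotone}. A \emph{potential} for $E$ is a $1$-Lipschitz function $f:M\to\R$ such that $f(x)-f(y)\ge\sigma(x,y)$ for all $(x,y)\in E$.

The first lemma is not new. It is Rockafellar's construction \cite{Ro}, and a version for $\sigma=d/\lambda$ is Proposition 2.2 of Haller, Kaasik and Ostrak \cite{HKO}. In \cite[Section 5]{Ch} it is used to describe the distortion of embeddings into $\ell_\infty^n$ by colorings of pairs.

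\begin{Lem}\label{pot}
A set $E\subset M\times M$ is $\sigma$-monotone if and only if it has a potential.
\end{Lem}

\begin{proof}
If $f$ is a potential, then \eqref{cyc} follows from
$$\sum_i\big(f(x_i)-f(y_i)\big)=\sum_i\big(f(x_{i+1})-f(y_i)\big).$$
Conversely, let $E$ be $\sigma$-monotone, fix $y_0\in M$ and put
$$f(z)=\inf\Big\{\sum_{i=1}^n\big(d(y_{i-1},x_i)-\sigma(x_i,y_i)\big)+d(y_n,z)\Big\},$$
the infimum being over all $n\ge0$ and all $(x_1,y_1),\dots,(x_n,y_n)\in E$. For $n\ge1$, \eqref{cyc} shows that the expression in braces is at least
$$d(y_0,x_1)-d(x_1,y_n)+d(y_n,z)\ge-d(y_0,z).$$
So $f$ is finite, and it is $1$-Lipschitz as an infimum of $1$-Lipschitz functions. If $(x,y)\in E$, appending $(x,y)$ to each sequence gives $f(y)\le f(x)-\sigma(x,y)$.
\end{proof}

For $a,b\in M$ and $\epsilon>0$ let
$$\Delta(a,b,\epsilon)=\{(x,y):\ \sigma(x,y)\ge d(x,a)+d(y,b)+\epsilon\}.$$

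\begin{Lem}\label{nec}
Let $f:M\to c_0$ be $1$-Lipschitz with $\|f(x)-f(y)\|\ge\sigma(x,y)$ for all $x,y$. Then each $\Delta(a,b,\epsilon)$ is a finite union of $\sigma$-monotone sets.
\end{Lem}

\begin{proof}
Write $f=(f_j)$ and choose $N$ with $|f_j(a)-f_j(b)|<\epsilon$ for $j>N$. If $(x,y)\in\Delta(a,b,\epsilon)$ and $j>N$, then
$$|f_j(x)-f_j(y)|<d(x,a)+d(y,b)+\epsilon\le\sigma(x,y).$$
The norm of a vector of $c_0$ is attained at some coordinate. Hence $\Delta(a,b,\epsilon)$ is a union of $2N$ sets having the potentials $\pm f_1,\dots,\pm f_N$.
\end{proof}

For the converse we need potentials that tend to zero pointwise. The next lemma provides them, with no loss in the constant and no boundedness assumption.

\begin{Lem}\label{loc}
Let $F\subset M$ be finite and non-empty and let $\eta>0$. Suppose that $E\subset\Delta(a,b,\epsilon)$ is $\sigma$-monotone and that
$$\sigma(x,y)\le d(x,F)+d(y,F)+\eta\qquad (x,y)\in E.$$
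Then $E$ is a finite union of sets, each having a potential $g$ with
$$|g(z)|\le d(z,F)+\eta\qquad z\in M.$$
\end{Lem}

\begin{proof}
Let $f$ be a potential for $E$ and let $u(x)=f(x)-d(x,F)$. Then $u\le\max_Ff$. If $(x,y)\in E$ we also have
$$f(x)\ge f(y)+d(y,b)+d(x,a)\ge f(b)+d(x,F)-d(a,F).$$
Thus $u(x)$ is bounded as $(x,y)$ runs through $E$, and $E$ is the union of finitely many of the sets
$$E_t=\{(x,y)\in E:\ t\le u(x)\le t+\eta\}\qquad t\in\R.$$
Fix $t$, let $\phi=d(\cdot,F)+\eta$ and define
$$g=\max\big(-\phi,\ \min(f-t,\phi)\big).$$
This function is $1$-Lipschitz and $|g|\le\phi$. Let $(x,y)\in E_t$. Since $d(x,F)\le f(x)-t\le\phi(x)$, we have $g(x)=f(x)-t\ge d(x,F)$. Moreover $g(y)\le\max(f(y)-t,-\phi(y))$. Therefore
$$g(x)-g(y)\ge\min\big(f(x)-f(y),\ d(x,F)+d(y,F)+\eta\big)\ge\sigma(x,y),$$
and $g$ is a potential for $E_t$.
\end{proof}

The decomposition of $M\times M$ into layers in the following proof is that of \cite[Theorem 2.7]{KL}.

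\begin{Thm}\label{general}
Let $M$ be a separable metric space and let $\sigma:M\times M\to[0,\infty)$. There is a map $f:M\to c_0$ with
$$\sigma(x,y)\le\|f(x)-f(y)\|\le d(x,y)\qquad x,y\in M$$
if and only if every $\Delta(a,b,\epsilon)$ is a finite union of $\sigma$-monotone sets.
\end{Thm}

\begin{proof}
Necessity is Lemma \ref{nec}. For sufficiency, take a dense sequence $(z_k)$, let $F_k=\{z_1,\dots,z_k\}$ and put
$$A_k=\bigcup_{a,b\in F_k}\Delta(a,b,2^{-k})=\{(x,y):\ \sigma(x,y)\ge d(x,F_k)+d(y,F_k)+2^{-k}\}.$$
These sets increase, and their union is the set where $\sigma>0$.

By the hypothesis and Lemma \ref{pot}, $A_1$ is covered by finitely many sets with potentials. Let $\mathcal F_0$ be the finite family of these potentials. For $k\ge1$, the set $A_{k+1}\setminus A_k$ is a finite union of $\sigma$-monotone sets, each contained in some $\Delta(a,b,2^{-k-1})$. Lemma \ref{loc} applies to each of them with $F=F_k$ and $\eta=2^{-k}$. It gives a finite family $\mathcal F_k$ of $1$-Lipschitz functions such that
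$$|g(z)|\le d(z,F_k)+2^{-k}\qquad g\in\mathcal F_k,\ z\in M,$$
and such that each $(x,y)\in A_{k+1}\setminus A_k$ satisfies $g(x)-g(y)\ge\sigma(x,y)$ for some $g\in\mathcal F_k$.

List the members of $\mathcal F_0,\mathcal F_1,\dots$ in this order as $(f_j)$, adding zeros if the list is finite. Since $d(z,F_k)\to0$ for every $z$, the map $f=(f_j)$ takes values in $c_0$. It satisfies both inequalities.
\end{proof}

Taking $\sigma=d/\lambda$ and multiplying $f$ by $\lambda$, we arrive at the characterization announced in the introduction.

\begin{Thm}\label{main}
Let $\lambda\ge1$. A separable metric space $M$ $\lambda$-embeds into $c_0$ if and only if, for all $a,b\in M$ and $\epsilon>0$, the set
$$\Delta_\lambda(a,b,\epsilon)=\big\{(x,y):\ d(x,y)\ge\lambda\big(d(x,a)+d(y,b)+\epsilon\big)\big\}$$
is a finite union of $\lambda$-monotone sets.
\end{Thm}

\noindent{\it Remark.} Each inequality \eqref{cyc} involves finitely many pairs. By compactness of $\{1,\dots,N\}^E$, a set $E$ is therefore a union of $N$ $\lambda$-monotone sets as soon as all its finite subsets are. So the criterion can be tested on finite configurations of points.

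\medskip
The next statement was proved in \cite[Proposition 5.1]{BD} for the special embeddings considered there.

\begin{Cor}
Let $\lambda>1$. A separable metric space $\lambda$-embeds into $c_0$ if and only if each of its balls does.
\end{Cor}

\begin{proof}
If $(x,y)\in\Delta_\lambda(a,b,\epsilon)$, then $(\lambda-1)(d(x,a)+d(y,b))\le d(a,b)$. So $\Delta_\lambda(a,b,\epsilon)\subset B\times B$ for some ball $B$ containing $a$ and $b$, and we apply Theorem \ref{main} to $B$ and to $M$.
\end{proof}

The locally finite example in \cite[Theorem 2.9]{KL} shows that this fails for $\lambda=1$.

\section{Embeddings of length spaces}

Let $c(M)$ be the infimum of the $\lambda$ for which $M$ $\lambda$-embeds into $c_0$. For $U,V\subset M$ let $\delta(U,V)=\inf\{d(x,y):x\in U,\ y\in V\}$.

We recall the earlier criteria, for separable $M$ and $1<\lambda\le2$. Property $\Pi(\lambda)$ asks that for each $\mu>\lambda$ there be $\nu>\mu$ with the following property. For any balls $B_1,B_2$ of radii $r_1,r_2$, the pairs $(x,y)\in B_1\times B_2$ with $d(x,y)>\mu(r_1+r_2)$ are covered by finitely many rectangles $U\times V$ with $\lambda\delta(U,V)\ge\nu(r_1+r_2)$. About $\pi(\lambda)$ we need only three facts from \cite{BD}. It holds if and only if there is a $\lambda$-embedding into $c_0$ each of whose coordinates has Lipschitz constant less than $\lambda$ (Proposition 2.3 and Theorem 4.1). It holds for $M$ if it holds for every ball of $M$ (Proposition 5.1). It is implied by $\Pi(\lambda)$ (Lemma 5.4).

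In a length space, distances are infima of lengths of paths. Thus, given $x,y$ and $t,\eta>0$, there is $z\in B(x,t)$ with
\begin{equation}\label{length}
d(z,y)\le(d(x,y)-t)^++\eta.
\end{equation}
This lets us remove the loss of constant in \cite[Proposition 2.4]{KL}. The labelling of points by sets used below is suggested by the argument of Harner and Entringer \cite{HE} on arc colorings.

\begin{Prop}\label{lengthprop}
Let $M$ be a separable length space and $1<\lambda\le 2$. If $c(M)\le\lambda$, then $M$ has $\Pi(\lambda)$.
\end{Prop}

\begin{proof}
Let $\mu>\lambda$ and fix $\tau>0$ with $\mu-\tau>\lambda(1+\tau)$. Since $\lambda\tau+\mu-\tau>\mu$, we can choose $\lambda'>\lambda$ and $0<\gamma<1/3$ such that
$$\kappa:=\frac{\mu-\tau}{\lambda'}>1+\tau,\qquad \nu:=\lambda(\tau+\kappa-3\gamma)>\mu.$$
Let $f=(f_j):M\to c_0$ be $1$-Lipschitz with $\|f(x)-f(y)\|\ge d(x,y)/\lambda'$.

Consider $B_1=B(a,r_1)$ and $B_2=B(b,r_2)$. Put $r=r_1+r_2$ and let $E$ be the set of $(x,y)\in B_1\times B_2$ with $d(x,y)>\mu r$. Choose $N$ such that $|f_j(a)-f_j(b)|<(\kappa-1-\tau)r$ for $j>N$, and let $g=(f_1,\dots,f_N):M\to\ell_\infty^N$. If $(x,y)\in E$ and $z\in B(x,\tau r)$, then $\|f(z)-f(y)\|>\kappa r$, while $|f_j(z)-f_j(y)|<\kappa r$ for $j>N$. Hence
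\begin{equation}\label{far}
\|g(z)-g(y)\|>\kappa r\qquad (x,y)\in E,\ z\in B(x,\tau r).
\end{equation}

Divide $\ell_\infty^N$ into a grid of half-open cubes of side $\gamma r$. Label each $x\in B_1$ by the set of cubes that meet $g(B(x,\tau r))$, and each $y\in B_2$ by the cube that contains $g(y)$. As $g$ is bounded on bounded sets, only finitely many labels occur. Let $U\subset B_1$ and $V\subset B_2$ be classes of points with a common label, and suppose that $U\times V$ contains a pair $(x,y)\in E$.

Take any $(x',y')\in U\times V$. By \eqref{length} there is $z'\in B(x',\tau r)$ with
$$d(z',y')\le(d(x',y')-\tau r)^++\gamma r.$$
Since $x$ and $x'$ have the same label, there is $z\in B(x,\tau r)$ with $\|g(z)-g(z')\|\le\gamma r$. Also $\|g(y)-g(y')\|\le\gamma r$. Now \eqref{far} gives
$$\kappa r<d(z',y')+2\gamma r\le(d(x',y')-\tau r)^++3\gamma r.$$
As $\kappa>3\gamma$, it follows that $d(x',y')>(\tau+\kappa-3\gamma)r$. Thus $\lambda\delta(U,V)\ge\nu r$. These finitely many rectangles cover $E$, and $\nu$ does not depend on the balls.
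\end{proof}

\begin{Thm}\label{lengththm}
For a separable length space $M$ and $1<\lambda\le2$ the following are equivalent:
\begin{itemize}
\item[(i)] $c(M)\le\lambda$;
\item[(ii)] $M$ has $\Pi(\lambda)$;
\item[(iii)] $M$ has $\pi(\lambda)$;
\item[(iv)] $M$ $\lambda$-embeds into $c_0$.
\end{itemize}
In particular the infimum $c(M)$ is attained whenever $c(M)>1$.
\end{Thm}

\begin{proof}
Proposition \ref{lengthprop} is (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) were recalled above, and (iv)$\Rightarrow$(i) is trivial.
\end{proof}

\noindent{\it Remark.} The value $1$ has to be excluded. The Euclidean plane has $c=1$ by \cite[Theorem 2.9]{KL}. But if $e$ is a unit vector, then $\Delta_1(e,-e,1)$ contains $(u,-u)$ for all unit vectors $u$ with $\|u-e\|\le1/2$, and no two of these pairs lie in a $1$-monotone set.

\medskip
Outside length spaces the four conditions are all different. Fix $1<\lambda<2$, choose $L$ with $2<L<2/(\lambda-1)$ and put $K=(1+\lambda)L/2$. Then $0<K-L=\lambda L-K<1$. Choose $\gamma>0$ so small that
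$$K-1\le L-\gamma,\qquad L+\gamma\le K,\qquad \lambda_0:=\frac K{L-\gamma}<\lambda.$$
Given numbers $h(i,j)\in[-\gamma,\gamma]$ for $i\ne j$ in $\N$, set $h(i,i)=(\lambda-1)L$. Let $M_h$ be the disjoint union of $S=\{a,x_1,x_2,\dots\}$ and $T=\{b,y_1,y_2,\dots\}$, with
\begin{gather*}
d(a,x_i)=d(b,y_i)=1,\qquad d(x_i,x_j)=d(y_i,y_j)=2\quad(i\ne j),\\
d(a,b)=d(a,y_j)=d(x_i,b)=K,\qquad d(x_i,y_j)=L+h(i,j).
\end{gather*}
All distances between $S$ and $T$ lie in $[K-1,K+1]$, and $K-1>1$. It follows that $d$ is a metric. We call the pairs $(x_i,y_i)$ and $(y_i,x_i)$ \emph{critical}; their distance is $\lambda L$. For $I\subset\N$ let $E_I=\{(x_i,y_i):i\in I\}$.

\begin{Lem}\label{Mh}
There is a $1$-Lipschitz map $g:M_h\to c_0$ with $\|g(p)-g(q)\|\ge d(p,q)/\lambda_0$ for every non-critical pair $(p,q)$. If $\mu\ge\lambda_0$ and $E_\N$ is a finite union of $\mu$-monotone sets, then $M_h$ $\mu$-embeds into $c_0$. For $\mu=\lambda$ the converse holds.
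\end{Lem}

\begin{proof}
For each $i$ take the function equal to $1$ at $x_i$, to $-1$ at $x_j$ for $j>i$, and to $0$ elsewhere. Take the same functions with $y$ in place of $x$, and also $(L-\gamma)1_S$. These are the coordinates of a $1$-Lipschitz map $g$ into $c_0$ which is isometric on $S$ and on $T$. A non-critical pair in $S\times T$ has distance at most $K$ and is separated by at least $L-\gamma$. This proves the first assertion. For the second, adjoin finitely many potentials to $g$. The last follows from Theorem \ref{main}, because $E_\N\subset\Delta_\lambda(a,b,L-2)$.
\end{proof}

\begin{Prop}
For every $1<\lambda<2$ there are countable metric spaces of each of the following kinds.
\begin{itemize}
\item[(a)] $M$ $\lambda$-embeds into $c_0$, but has neither $\pi(\lambda)$ nor $\Pi(\lambda)$.
\item[(b)] $c(M)=\lambda$, but $M$ does not $\lambda$-embed into $c_0$. Moreover, for each $k$, $M$ satisfies the condition of Theorem \ref{main} if \eqref{cyc} is required only for $n\le k$.
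\item[(c)] $M$ has $\pi(\lambda)$ but not $\Pi(\lambda)$.
\end{itemize}
\end{Prop}

\begin{proof}
For $\sigma=d/\lambda$ and the pairs $(x_{i_s},y_{i_s})$, $1\le s\le n$, inequality \eqref{cyc} reads
\begin{equation}\label{hsum}
\sum_{s=1}^nh(i_{s+1},i_s)\ge0\qquad(i_{n+1}=i_1).
\end{equation}

(a) Let $h(i,j)=0$ for $i\ne j$. Then $E_\N$ is $\lambda$-monotone, so $M_h$ $\lambda$-embeds. Suppose there is a $\lambda$-embedding whose coordinates all have Lipschitz constant less than $\lambda$. By the proof of Lemma \ref{nec}, finitely many coordinates suffice to separate each pair of $E_\N$ by at least $\lambda L$. So two of these pairs lie in a $\mu$-monotone set for some $\mu<\lambda$. This gives $2\lambda L\le2\mu L$, which is false.

(b) Let $h(i,j)=-\gamma/j$ for $i>j$ and $h(i,j)=\gamma/\sqrt i$ for $i<j$. If $i_1<\dots<i_n$ and $n\ge2$, the sum in \eqref{hsum} equals
$$\gamma\Big(\frac1{\sqrt{i_1}}-\sum_{s<n}\frac1{i_s}\Big).$$
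Every finite partition of $\N$ has a class $I$ with $\sum_{i\in I}1/i=\infty$, and then $E_I$ is not $\lambda$-monotone. So $M_h$ does not $\lambda$-embed. If $\mu>\lambda$, there is $i_0$ such that $d(x_i,y_j)\ge\lambda L/\mu$ for all $i,j\ge i_0$. Then $E_{\{i\ge i_0\}}$ is $\mu$-monotone, as are the remaining singletons, so $M_h$ $\mu$-embeds. Hence $c(M_h)=\lambda$.

Now let $n\le k$ and let $i_1,\dots,i_n\ge k^2$ be not all equal, with minimum $m$. For some $s$ we have $i_{s+1}=m<i_s$. The corresponding term of \eqref{hsum} is $\gamma/\sqrt m\ge k\gamma/m$, and every other term is at least $-\gamma/m$. So \eqref{hsum} holds, as it does when the indices are all equal. Thus $E_\N$, and by symmetry the set of all critical pairs, is a finite union of sets satisfying \eqref{cyc} for $n\le k$. The non-critical pairs of any $\Delta_\lambda(a',b',\epsilon)$ form a finite union of $\lambda$-monotone sets. Indeed, Lemma \ref{nec} applies to $g$, with $\sigma=0$ on critical pairs and $\sigma=d/\lambda$ elsewhere.

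(c) Let $M_n$ be the space $M_h$ with $h(i,j)=\gamma/n$ for $i\ne j$. It has diameter $\lambda L$. In it $E_\N$ is $\mu$-monotone for $\mu=\lambda L/(L+\gamma/n)$, so $c(M_n)<\lambda$. Let $M$ be the disjoint union of the $M_n$, with distance $\lambda L|n-m|$ between points of $M_n$ and of $M_m$ for $n\ne m$.

Any finite union of the $M_n$ embeds with a constant less than $\lambda$. To see this, normalize the embedding of each $M_n$ to be $1$-Lipschitz and to vanish at some point, and extend it by $0$. Put these maps on disjoint sets of coordinates, and add one coordinate equal to $\lambda Ln$ on $M_n$. So every ball of $M$ has $\pi(\lambda)$, and hence $M$ has it.

Finally, fix $\mu$ with $\lambda<\mu<\lambda L/2$ and let $\nu>\mu$. Choose $r\ge1$ with $2\mu r<\lambda L<2\nu r$. Consider the balls of radius $r$ about the points $a,b$ of $M_n$. Every finite cover as in $\Pi(\lambda)$ has a rectangle $U\times V$ containing two of the pairs $(x_i,y_i)$ of $M_n$. Then $\lambda\delta(U,V)\le\lambda(L+\gamma/n)$, which is less than $2\nu r$ for large $n$. So $\Pi(\lambda)$ fails.
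\end{proof}

\section{Embeddings of Banach spaces and of CAT(0) spaces}

Monotone sets can be produced from a single inequality about midpoints.

\begin{Prop}\label{mid}
Let $\lambda\ge1$ and let $M$ be a separable subset of a metric space $Y$. Suppose that for all $a,b\in M$ there is $m\in Y$ such that
\begin{equation}\label{mideq}
d(x,m)+d(y,m)\le\lambda\max\big(d(x,y),\ d(x,a)+d(y,b)\big)\qquad x,y\in M.
\end{equation}
Then $M$ $\lambda$-embeds into $c_0$.
\end{Prop}

\begin{proof}
Fix $a,b,\epsilon$, take $m$ as in the statement, and let
$$\varphi(x)=d(x,m)-\lambda d(x,a),\qquad\psi(y)=d(y,m)-\lambda d(y,b).$$
Then $\varphi\le d(a,m)$ and $\psi\le d(b,m)$. On $\Delta_\lambda(a,b,\epsilon)$ we have $\varphi(x)+\psi(y)\ge\epsilon$, so $\psi(y)$ is bounded there. Split $\Delta_\lambda(a,b,\epsilon)$ into finitely many sets $E$ on each of which $\psi(y)$ varies by less than $\epsilon$.

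If $(x,y),(x',y')\in E$, then $\varphi(x)+\psi(y')>0$, that is,
$$d(x,m)+d(y',m)>\lambda\big(d(x,a)+d(y',b)\big).$$
So \eqref{mideq} forces $d(x,m)+d(y',m)\le\lambda d(x,y')$. For pairs $(x_i,y_i)\in E$ it follows that
\begin{equation}\label{sum}
\sum_{i=1}^nd(x_i,y_i)\le\sum_{i=1}^n\big(d(x_{i+1},m)+d(y_i,m)\big)\le\lambda\sum_{i=1}^nd(x_{i+1},y_i).
\end{equation}
Thus $E$ is $\lambda$-monotone, and Theorem \ref{main} applies.
\end{proof}

The modulus of smoothness of a non-zero Banach space $X$ is given by
$$1+\rho_X(\tau)=\sup\big\{\tfrac12(\|s+t\|+\|s-t\|):\ \|s\|=1,\ \|t\|=\tau\big\}.$$
By convexity the supremum is unchanged if it is taken over $\|s\|\le1$ and $\|t\|\le\tau$. We always have $\rho_X(1)\le1$, and the inequality is strict exactly when $X$ is uniformly non-square.

\begin{Thm}\label{smooth}
Every separable subset of a Banach space $X$ embeds into $c_0$ with constant $1+\rho_X(1)$.
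\end{Thm}

\begin{proof}
Given $a,b,x,y$, let $m=(a+b)/2$, $s=x-y$ and $t=(x-a)+(y-b)$. Then $t+s=2(x-m)$ and $t-s=2(y-m)$. Hence, for every $\tau>0$,
\begin{equation}\label{smootheq}
\|x-m\|+\|y-m\|\le(1+\rho_X(\tau))\max\Big(\|x-y\|,\ \frac{\|x-a\|+\|y-b\|}{\tau}\Big).
\end{equation}
With $\tau=1$ this is \eqref{mideq}.
\end{proof}

As every separable metric space is isometric to a subset of $\ell_\infty$, the $2$-embedding theorem is a special case. Our lower bounds use the Borsuk--Ulam method of \cite[Proposition 3.1]{KL}. The linear spheres used there are replaced by the spheres of sign functions familiar from the Hobby--Rice theorem \cite{Pi}. We write $S^N$ for the unit sphere of Euclidean $\R^{N+1}$.

\begin{Lem}\label{sphere}
Let $X=L_p([0,1];Z)$, where $1\le p<\infty$ and $Z$ is a non-zero separable Banach space, and let $s,t\in X$. There is $w\in X$ with $\|w\|=\|s\|$ such that, for every $N$, there is an odd continuous map $\xi\mapsto u_\xi$ from $S^N$ to $X$ with
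$$\|u_\xi\|=\|t\|,\qquad\|w+u_\xi\|\ge\tfrac12(\|s+t\|+\|s-t\|).$$
\end{Lem}

\begin{proof}
The space $X$ is linearly isometric to $L_p([0,1]\times\{-1,1\};X)$, taken with the product probability, and we work in the latter. For $\xi\in S^N$ cut $[0,1]$ into consecutive intervals of lengths $\xi_0^2,\dots,\xi_N^2$, and let $g_\xi$ equal the sign of $\xi_j$ on the interval of index $j$. The map $\xi\mapsto g_\xi$ is odd and continuous into $L_p[0,1]$. Put $w(\theta,\varepsilon)=s$ and $u_\xi(\theta,\varepsilon)=\varepsilon g_\xi(\theta)t$. Then $\|w+u_\xi\|^p=\frac12(\|s+t\|^p+\|s-t\|^p)$, and the conclusion follows by convexity.
\end{proof}

\begin{Thm}\label{bochner}
If $X=L_p([0,1];Z)$ is as in Lemma \ref{sphere}, then $X$ $\lambda$-embeds into $c_0$ if and only if $\lambda\ge1+\rho_X(1)$.
\end{Thm}

\begin{proof}
One direction is Theorem \ref{smooth}. Suppose that $X$ $\lambda$-embeds and that
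$$D:=\tfrac12(\|s+t\|+\|s-t\|)>\lambda$$
for some unit vectors $s,t$. Take $w$ from Lemma \ref{sphere} and let $\epsilon=2D/\lambda-2$. By Theorem \ref{main}, $\Delta_\lambda(w,-w,\epsilon)$ is covered by finitely many $\lambda$-monotone sets $E_1,\dots,E_N$. We may take them closed, since \eqref{cyc} passes to limits.

For $\xi\in S^N$ the pair $P_\xi=(w+u_\xi,-w-u_\xi)$ belongs to $\Delta_\lambda(w,-w,\epsilon)$. So the $N$ closed sets $\{\xi:P_\xi\in E_j\}$ cover $S^N$. By the Lyusternik--Shnirelman theorem \cite[Theorem 2.1.1]{Ma}, one of them contains two antipodal points $\xi,-\xi$. Inequality \eqref{cyc} for $P_\xi$ and $P_{-\xi}$ gives
$$4D/\lambda\le\|2w\|+\|2w\|=4,$$
a contradiction.
\end{proof}

The modulus of smoothness of $L_p=L_p[0,1]$ is classical (see \cite{Ha,Li}):
\begin{equation}\label{Lpmod}
1+\rho_{L_p}(\tau)=
\begin{cases}
(1+\tau^p)^{1/p}&1\le p\le2,\\[2pt]
\big(\frac12(1+\tau)^p+\frac12|1-\tau|^p\big)^{1/p}&2\le p<\infty.
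\end{cases}
\end{equation}

\begin{Cor}\label{Lp}
For $1\le p<\infty$, the space $L_p$ embeds into $c_0$ with constant $\max(2^{1/p},2^{1-1/p})$ and with no smaller constant.
\end{Cor}

\noindent{\it Remark.} Theorem \ref{smooth} is thus optimal for every value of $1+\rho_X(1)$ in $[\sqrt2,2]$. It is not exact for every individual space: for $p>2$ the best constant of $\ell_p$ is only $2^{1/p}$ \cite[Theorem 3.2]{KL}.

\medskip
Suppose that a separable Banach space $\lambda$-embeds into $c_0$. Kalton and Lancien \cite[Proposition 3.3]{KL} proved that $\limsup\|x+x_n\|\le\lambda^3$ for every unit vector $x$ and every normalized weakly null sequence $(x_n)$. They left open whether $\lambda^3$ can be replaced by $\lambda$. It cannot.

\begin{Prop}
The space $L_4$ embeds into $c_0$ with constant $2^{3/4}$, but it contains a unit vector $x$ and a normalized weakly null sequence $(x_n)$ with $\lim\|x+x_n\|>2^{3/4}$.
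\end{Prop}

\begin{proof}
The embedding is given by Corollary \ref{Lp}. Let $x=1$ and let the $x_n$ be independent, taking the values $2\cdot6^{-1/4}$ and $-6^{-1/4}$ with probabilities $1/3$ and $2/3$. They have norm one and mean zero. Being orthogonal and uniformly bounded, they are weakly null in $L_4$. Finally,
$$\|x+x_n\|^4=2+\frac{12}{6^{1/2}}+\frac8{6^{3/4}}>2+4+2=8$$
for every $n$.
\end{proof}

Proposition \ref{mid} needs no linear structure, and the constant $\sqrt2$ of Hilbert space persists under nonpositive curvature.

\begin{Thm}
Every separable CAT(0) space $\sqrt2$-embeds into $c_0$, and the constant is optimal for this class.
\end{Thm}

\begin{proof}
Let $m$ be the midpoint of $a$ and $b$. We use the midpoint inequality and Reshetnyak's quadrilateral inequality (see \cite[Section 2]{St}):
\begin{align*}
2d(z,m)^2&\le d(z,a)^2+d(z,b)^2-\tfrac12d(a,b)^2,\\
d(x,b)^2+d(y,a)^2&\le d(x,y)^2+d(a,b)^2+2d(x,a)d(y,b).
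\end{align*}
Adding the first for $z=x$ and $z=y$ and then applying the second, we get
\begin{align*}
\big(d(x,m)+d(y,m)\big)^2&\le2d(x,m)^2+2d(y,m)^2\\
&\le d(x,y)^2+\big(d(x,a)+d(y,b)\big)^2.
\end{align*}
So \eqref{mideq} holds with $\lambda=\sqrt2$. Optimality is shown by Hilbert space.
\end{proof}

\section{Embeddings into the positive cone}

For $c_0^+$ the sum of two radii is replaced by their maximum, as in \cite[Section 4]{KL}. Let
$$\Delta^+_\lambda(a,b,\epsilon)=\big\{(x,y):\ d(x,y)\ge\lambda\big(\max(d(x,a),d(y,b))+\epsilon\big)\big\}.$$
For a pair in this set, $(\lambda-2)\max(d(x,a),d(y,b))\le d(a,b)$. So the set is bounded when $\lambda>2$.

\begin{Thm}\label{plus}
Let $M$ be separable and $\lambda\ge1$. If $M$ $\lambda$-embeds into $c_0^+$, then every $\Delta_\lambda^+(a,b,\epsilon)$ is a finite union of $\lambda$-monotone sets. The converse holds if $\lambda>2$ or if $M$ is bounded.
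\end{Thm}

\begin{proof}
Let $\sigma=d/\lambda$. Suppose that $f:M\to c_0^+$ is $1$-Lipschitz with $\|f(x)-f(y)\|\ge\sigma(x,y)$. For all large $j$ we have $f_j(a),f_j(b)<\epsilon$, and then
$$|f_j(x)-f_j(y)|\le\max(f_j(x),f_j(y))<\sigma(x,y)\qquad(x,y)\in\Delta_\lambda^+(a,b,\epsilon).$$
We conclude as in Lemma \ref{nec}.

For the converse, take $F_k$ as in the proof of Theorem \ref{general} and let
$$A_k=\{(x,y):\ \sigma(x,y)\ge\max(d(x,F_k),d(y,F_k))+2^{-k}\}.$$
Each $A_k$ is symmetric, bounded, and a finite union of $\lambda$-monotone sets. The $A_k$ increase and contain every pair of distinct points eventually. On $A_1$ we use finitely many potentials $f$. Each is replaced by $(f-t)^+$, where $t$ is a lower bound for $f$ on the points occurring in $A_1$.

Let $k\ge1$ and $\eta=2^{-k}$. After interchanging its two points if necessary, a pair in $A_{k+1}\setminus A_k$ satisfies $\sigma(x,y)<d(x,F_k)+\eta$. Split the pairs of $A_{k+1}$ that satisfy this inequality into finitely many sets $E$, each with a potential $f$ and a number $t$ such that $t\le f(y)\le t+\eta$ for $(x,y)\in E$. Put
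$$g=\min\big((f-t)^+,\ d(\cdot,F_k)+2\eta\big).$$
For $(x,y)\in E$ we have $g(y)\le f(y)-t\le\eta$, and so
$$g(x)-g(y)\ge\min\big(f(x)-f(y),\ d(x,F_k)+\eta\big)\ge\sigma(x,y).$$
All these functions are non-negative and $1$-Lipschitz, and those of stage $k$ are at most $d(\cdot,F_k)+2^{1-k}$. Multiplied by $\lambda$, they are the coordinates of a $\lambda$-embedding into $c_0^+$.
\end{proof}

\begin{Thm}
Let $X$ be a Banach space of dimension at least $2$. Every separable subset of $X$ embeds into $c_0^+$ with constant $1+\rho_X(2)$. For $X=L_p([0,1];Z)$ as in Lemma \ref{sphere}, no smaller constant is possible. In particular the best constant for $L_p$ is $(1+2^p)^{1/p}$ if $1\le p\le2$, and $\big((1+3^p)/2\big)^{1/p}$ if $2\le p<\infty$.
\end{Thm}

\begin{proof}
Let $\lambda=1+\rho_X(2)$. Since $1+\rho_X(\tau)\ge\sqrt{1+\tau^2}$ (see \cite{Li}), we have $\lambda>2$. Fix $a,b,\epsilon$ and let $m=(a+b)/2$. Split the bounded set $\Delta_\lambda^+(a,b,\epsilon)$ into finitely many sets on each of which $\|y-m\|$ and $\|y-b\|$ vary by less than $\epsilon/2$. If $(x,y)$ and $(x',y')$ belong to the same set, then
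$$\|x-m\|+\|y'-m\|>\|x-y\|-\epsilon/2\ge\lambda\max(\|x-a\|,\|y'-b\|).$$
By \eqref{smootheq} with $\tau=2$, the left-hand side is therefore at most $\lambda\|x-y'\|$. As in \eqref{sum}, each of the sets is $\lambda$-monotone, and Theorem \ref{plus} gives the embedding.

For the lower bound, suppose that $X=L_p([0,1];Z)$ $\mu$-embeds into $c_0^+$ and that $D=\frac12(\|s+t\|+\|s-t\|)>\mu$, with $\|s\|=1$ and $\|t\|=2$. The pairs $P_\xi$ in the proof of Theorem \ref{bochner} now lie in $\Delta_\mu^+(w,-w,2D/\mu-2)$. By Theorem \ref{plus}, the same argument gives the contradiction $4D/\mu\le4$. The values for $L_p$ come from \eqref{Lpmod}.
\end{proof}

\section{Isometric embeddings of trees and hyperbolic graphs}

We finish with two applications of the case $\lambda=1$. The first extends the result on the infinite branching tree in \cite[Theorem 6.3]{KL}.

\begin{Thm}
Every separable subset of an $\R$-tree embeds isometrically into $c_0$.
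\end{Thm}

\begin{proof}
Let $m$ be the midpoint of $a$ and $b$ in the tree $T$. We check \eqref{mideq} with $\lambda=1$. If $m$ lies on the arc from $x$ to $y$, then $d(x,m)+d(y,m)=d(x,y)$. Otherwise $x$ and $y$ lie in the same component of $T\setminus\{m\}$, and one of $a,b$ lies outside that component. By symmetry we may assume it is $a$. Then
$$d(x,a)=d(x,m)+d(m,a),\qquad d(y,b)\ge d(y,m)-d(m,b).$$
Adding these gives $d(x,m)+d(y,m)\le d(x,a)+d(y,b)$.
\end{proof}

Given a base point $a$, write $(x|y)=\frac12(d(x,a)+d(y,a)-d(x,y))$. A connected graph, with the path metric on its vertices, is hyperbolic if there is $\kappa\ge0$ such that, for every base point,
\begin{equation}\label{hyp}
(x|y)\ge\min\big((x|z),(z|y)\big)-\kappa\qquad\text{for all }x,y,z.
\end{equation}
We need the standard fact that a shortest path from $x$ to $y$ has a vertex $z$ with
\begin{equation}\label{near}
d(z,a)\le(x|y)+2\kappa+1.
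\end{equation}
Indeed, along the path $(x|z)+(z|y)=(x|y)+d(z,a)$, and $(x|z)-(z|y)$ passes from a non-negative to a non-positive value in unit steps. Apply \eqref{hyp} at a vertex where this difference has modulus at most $1$.

The partition in the next proof is a variant of Cannon's finiteness of cone types \cite{Ca}.

\begin{Thm}
Every connected, locally finite hyperbolic graph embeds isometrically into $c_0$. In particular so does every hyperbolic group, with the word metric of any finite generating set.
\end{Thm}

\begin{proof}
Fix $a,b,\epsilon$, take $a$ as base point and let $C=d(a,b)$. Every $(x,y)\in\Delta_1(a,b,\epsilon)$ satisfies $(x|y)\le C$. Choose an integer $R\ge C+4\kappa+1$ and let $B=B(a,R)$, a finite set. For each vertex $x$ define $\ell_x(z)=d(x,z)-d(x,a)$ for $z\in B$. There are only finitely many such functions.

Partition the vertices into finitely many classes: each vertex of $B$ forms a class on its own, and the others are grouped according to $\ell_x$. Let $x\ne x'$ be in the same class, and let $z$ be the vertex at distance $R$ from $a$ on a shortest path from $a$ to $x$. Then $\ell_{x'}(z)=\ell_x(z)=-R$. Hence $d(x,x')\le d(x,a)+d(x',a)-2R$, that is, $(x|x')\ge R$.

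Let $U,V$ be classes such that $U\times V$ contains a pair $(x,y)\in\Delta_1(a,b,\epsilon)$, and let $(x',y')\in U\times V$. Since $R>C+2\kappa$, two applications of \eqref{hyp} give first $(x'|y)\le C+\kappa$ and then $(x'|y')\le C+2\kappa$. By \eqref{near}, a shortest path from $x'$ to $y'$ meets $B$. Therefore
$$d(x',y')=d(x',a)+d(y',a)+\min_{z\in B}\big(\ell_{x'}(z)+\ell_{y'}(z)\big).$$
The last term is constant on $U\times V$, so \eqref{cyc} holds on $U\times V$ with equality for $\sigma=d$. Thus $\Delta_1(a,b,\epsilon)$ is covered by finitely many $1$-monotone sets, and Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
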